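\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pslt}{\mathsf{PSL}_2(\R)}
\newcommand{\gln}{\mathsf{GL}_d(\R)}
\newcommand{\sln}{\mathsf{SL}_d(\R)}
\newcommand{\psln}{\mathsf{PSL}_d(\R)}
\newcommand{\pgln}{\mathsf{PGL}_d(\R)}
\newcommand{\Hn}{\mathcal H_d(S)}
\newcommand{\tr}{\operatorname{Tr}}

\title[Cyclic vectors and simple length rigidity]{Cyclic Vectors and Simple Length Rigidity for Hitchin Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nous donnons une preuve courte d'un th\'eor\`eme de Bridgeman, Canary et Labourie:
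en genre au moins trois, les rayons spectraux des courbes simples non s\'eparantes
suffisent \`a retrouver une repr\'esentation de Hitchin.
\vskip 0.2 truecm
\centerline{---------------------}
We give a short proof of a theorem of Bridgeman, Canary and Labourie: in genus at least
three, the spectral radii of simple non-separating curves suffice to recover a Hitchin
representation. Beyond Labourie's limit curve, the proof needs one explicit family of
curves and elementary linear algebra. It also gives the corresponding theorem for traces,
with an explicit finite set of curves.
\end{abstract}

\maketitle

\section{Introduction}

A marked hyperbolic structure on a closed surface can be read off from the lengths of its
simple closed geodesics, and finitely many of them will do, see Schmutz \cite{schmutz}.
Bridgeman, Canary and Labourie \cite{BCL} showed that, in genus at least three, simple
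curves also distinguish Hitchin representations. Their argument recovers every eigenvalue
of every simple non-separating curve, and then the relative positions of the eigenbases of
certain triples of curves. It rests on a transversality theorem for eigenbases, which they
derive from Lusztig positivity.

In this paper we reach the same conclusion by following only the leading eigenvector of one
curve and the leading eigenvector of its transpose. Both are cyclic vectors for the other
matrices that appear, and this lets us write down the conjugating map directly.

\subsection*{Hitchin representations}
Throughout, $S$ is a closed orientable surface of genus $g\ge 2$ and $\Gamma=\pi_1(S)$.
For $d\ge2$, let $\tau_d:\pslt\to\psln$ denote the irreducible representation. A homomorphism
$\rho:\Gamma\to\psln$ is a {\em Hitchin representation} if some path of homomorphisms joins
it to $\tau_d\circ\rho_0$, with $\rho_0:\Gamma\to\pslt$ discrete and faithful.
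The $\pgln$-conjugacy classes of these representations form a connected space, the
{\em Hitchin component} $\Hn$, see Hitchin \cite{hitchin}.

\subsection*{Spectrum rigidity}
Write $\Lambda(A)$ for the spectral radius of a matrix $A$. Both $\Lambda$ and $|\tr|$ make
sense on $\psln$, by lifting to $\sln$. The {\em spectral length} of $\gamma\in\Gamma$ is
$$L_\gamma(\rho)=\log\Lambda(\rho(\gamma)).$$
We call $\gamma$ {\em simple non-separating} if its conjugacy class is represented by an
oriented simple closed curve with connected complement. The result we reprove is
\cite[Theorem 1.1]{BCL}.

\begin{theorem}{\sc[Length rigidity]}\label{length}
Suppose that $g\ge3$, and let $\rho$ and $\sigma$ be Hitchin representations of $\Gamma$ of
dimensions $d$ and $\hat d$. If $L_\gamma(\rho)=L_\gamma(\sigma)$ for every simple
non-separating $\gamma$, then $d=\hat d$, and $\rho$ and $\sigma$ are conjugate in $\pgln$.
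\end{theorem}

A few more lines give \cite[Theorem 1.2]{BCL}. There the finite set of curves comes from a
Noetherian argument, while here it is an explicit list of words.

\begin{theorem}{\sc[Trace rigidity]}\label{trace}
Theorem \ref{length} remains true when $L_\gamma(\rho)$ is replaced by $|\tr\rho(\gamma)|$.
Moreover, for $g\ge 3$ there is an explicit set of at most $32(g-1)d^3$ simple non-separating
elements on which the absolute traces separate the points of $\Hn$.
\end{theorem}

The hypothesis on the genus cannot be removed from either theorem when $d\ge3$, see
Proposition \ref{genus two}.

Rigidity for the spectral radii of {\em all} elements is due to Bridgeman, Canary, Labourie
and Sambarino \cite{BCLS}, and Bridgeman and Canary \cite{BC} proved simple length rigidity
for Kleinian surface groups. Recently Wang \cite{wang1} proved simple Hilbert length rigidity
up to duality in all dimensions. In \cite{wang2} he showed that $2\dim\Hn+1$ suitably chosen
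simple curves suffice, for lengths as well as for traces. This count is smaller than ours,
although his curves are obtained by a dimension argument and are not explicit. Both of
Wang's papers use Theorem \ref{length} as an input, and we know of no earlier proof of it
other than that of \cite{BCL}.

\subsection*{Structure of the proof}
In Section \ref{curves} we twist a curve which runs through three handles, and obtain simple
curves $wx^py^qz^n$, where $x$ is either generator of the first handle and $y$ is either
generator of the second. As $n\to\infty$, their spectral radii reveal the numbers
$|\psi X^pY^qv|$. Here $X$ and $Y$ are the matrices of $x$ and $y$, while $v$ and $\psi$ are
a fixed vector and covector. Both $v$ and $\psi$ are cyclic, by Section \ref{hitchin}, so
these numbers determine $(X,Y)$ up to conjugacy, by Section \ref{pairs}. In Section
\ref{rigidity} we check that a single conjugating map serves for all the generators, which
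proves Theorem \ref{length}. Section \ref{complements} treats traces and genus two.

The proof uses no result from \cite{BCL}. In particular it does without positivity of flags,
the second order expansion of the spectral radius, the induction over exterior powers and
the case analysis for triples of curves \cite[Sections 3 and 5--7]{BCL}.

\subsection*{Sources of the ideas}
Three ideas come from \cite{BCL}: testing on a three-parameter family of Dehn twists, letting
a twist parameter tend to infinity, and patching conjugacies on subgroups by triviality of
centralizers. Lemma \ref{realization} is, apart from a sign, the classical uniqueness
argument for minimal realizations of linear systems, see Kalman \cite{kalman}.
Representations are recovered from pairings of vectors and covectors in a similar spirit in
Labourie \cite{labourie-cross} and in \cite{BCLS}. The symmetry behind Proposition
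\ref{genus two} was observed by March\'e and Wolff \cite[Section 3]{MW}.

\section{Limit maps and cyclic vectors}\label{hitchin}

In this section we recall the one theorem on Hitchin representations that we need, and use
it to produce cyclic vectors.

\subsection{Limit maps}
Realize $\Gamma$ as a cocompact Fuchsian group, with circle at infinity $\partial_\infty\Gamma$.
Each $\gamma\ne1$ has an attracting fixed point $\gamma^+$ and a repelling fixed point
$\gamma^-$, and $\langle\gamma\rangle$ acts freely on the rest of the circle. Two non-trivial
elements share a fixed point if and only if they commute, and they then lie in a common
cyclic subgroup. In particular, {\em elements with linearly independent homology classes do
not commute}.

\begin{theorem}{\rm (Labourie \cite[Theorems 1.4 and 1.5]{labourie-anosov})}\label{labourie}
Let $\rho:\Gamma\to\psln$ be a Hitchin representation.
\begin{enumerate}
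\item For $\gamma\neq1$, the eigenvalues of a lift of $\rho(\gamma)$ are real and have
distinct moduli.
\item There is a continuous $\rho$-equivariant map
$\xi:\partial_\infty\Gamma\to\mathbf P(\R^d)$ which sends any $d$ distinct points to lines
spanning $\R^d$.
\end{enumerate}
\end{theorem}

For $\gamma\ne 1$, exactly one lift of $\rho(\gamma)$ to $\sln$ has positive eigenvalues, and
we call it the {\em positive lift}. Indeed, this is clear for $\tau_d\circ\rho_0$, and by (1)
the eigenvalues stay real and non-zero along a deformation.

Vectors are columns and covectors are rows. A {\em leading vector} of $\rho(\gamma)$ is an
eigenvector of the positive lift for its largest eigenvalue, and a {\em leading covector} is
a left eigenvector for that eigenvalue. The leading vectors span $\xi(\gamma^+)$. To see
this, use (2) to choose $s\ne\gamma^-$ with $\xi(s)$ outside the hyperplane spanned by the
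other eigenlines, and let $n\to\infty$ in $\xi(\gamma^ns)=\rho(\gamma)^n\xi(s)$.

The {\em contragredient} $\rho^*(\gamma)=\rho(\gamma^{-1})^T$ is again a Hitchin
representation, because $\tau_d$ is conjugate to its own contragredient.

\subsection{Cyclic vectors}
A vector $v$ is {\em cyclic} for $X\in\gln$ if the vectors $X^pv$, $p\in\Z$, span $\R^d$.
A covector $\psi$ is {\em cyclic} for $X$ if the covectors $\psi X^p$ span $(\R^d)^*$.

\begin{lemma}\label{cyclic}
Let $\rho$ be a Hitchin representation and suppose that $x,z\in\Gamma$ do not commute. Then
the leading vectors and the leading covectors of $\rho(z)$ are cyclic for the positive lift
$X$ of $\rho(x)$.
\end{lemma}

\begin{proof}
The points $x^pz^+$ are distinct. If $v$ is a leading vector of $\rho(z)$, then $X^pv$ spans
$\xi(x^pz^+)$, so these vectors span $\R^d$ by Theorem \ref{labourie}. For covectors,
transpose and apply the same argument to $\rho^*$, $x^{-1}$ and $z^{-1}$.
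\end{proof}

\begin{corollary}\label{unique}
Let $\rho$ and $\sigma$ be Hitchin representations of dimension $d$, and let $H$ be a
non-abelian subgroup of $\Gamma$. At most one element of $\pgln$ conjugates $\rho|_H$ to
$\sigma|_H$.
\end{corollary}

\begin{proof}
It suffices to show that any $E\in\gln$ which centralizes $\rho(H)$ in $\pgln$ is scalar.
Choose non-commuting $x,z\in H$, and let $X$ and $Z$ be the positive lifts of their images.
Since positive lifts are unique, $E$ commutes with $X$ and $Z$. Hence $Ev=\mu v$ for a leading
vector $v$ of $\rho(z)$ and some $\mu$, and then $EX^pv=\mu X^pv$ for all $p$. By Lemma
\ref{cyclic}, $E=\mu I$.
\end{proof}

\section{Rigidity for pairs of matrices}\label{pairs}

We now show that a pair of matrices can be recovered from its coefficients between a cyclic
covector and a cyclic vector.

\begin{lemma}\label{realization}
Let $X,Y\in\gln$ be diagonalizable with positive eigenvalues, let $\psi$ be a cyclic covector
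for $X$, and let $v$ be a cyclic vector for $Y$. Let $\hat X,\hat Y,\hat\psi,\hat v$ be data of
the same kind in dimension $\hat d$. Suppose that
$$|\psi X^pY^qv|=|\hat\psi\hat X^p\hat Y^q\hat v|\qquad\text{for all }p,q\in\Z.$$
Then there are an isomorphism $C:\R^d\to\R^{\hat d}$ and a sign $\epsilon$ such that
\begin{equation}\label{C}
CY^qv=\hat Y^q\hat v\quad\text{and}\quad\hat\psi\hat X^pC=\epsilon\,\psi X^p
\qquad\text{for all }p,q\in\Z.
\end{equation}
Moreover, $CXC^{-1}=\hat X$ and $CYC^{-1}=\hat Y$.
\end{lemma}

\begin{proof}
The functions $f(p,q)=\psi X^pY^qv$ and $\hat f(p,q)=\hat\psi\hat X^p\hat Y^q\hat v$ on $\Z^2$
lie in the ring spanned by the characters $(p,q)\mapsto s^pt^q$ with $s,t>0$. This ring has no
zero divisors. Indeed, distinct characters are linearly independent, and if the pairs $(s,t)$
are ordered lexicographically, then the top term of a product is the product of the top terms.
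Since $(\hat f-f)(\hat f+f)=0$, we get $\hat f=\epsilon f$ for a single sign $\epsilon$.

Consider finite sums $u=\sum_q r_qY^qv$ and $\hat u=\sum_q r_q\hat Y^q\hat v$ with the same
real coefficients. Then $\hat\psi\hat X^p\hat u=\epsilon\,\psi X^pu$ for all $p$. Since $\psi$
and $\hat\psi$ are cyclic, $u=0$ if and only if $\hat u=0$. Since $v$ and $\hat v$ are cyclic,
$Cu=\hat u$ therefore defines an isomorphism $\R^d\to\R^{\hat d}$, and it satisfies \eqref{C}.

By \eqref{C}, $(CY-\hat YC)Y^qv=0$ for all $q$, and $\hat\psi\hat X^p(CX-\hat XC)=0$ for all
$p$. Using cyclicity once more, $CY=\hat YC$ and $CX=\hat XC$.
\end{proof}

\section{Simple curves through three handles}\label{curves}

Here we construct the curves to which Lemma \ref{realization} will be applied. Assume that
$g\ge3$. Obtain $S$ by gluing the sides of a $4g$-gon in the usual way, so that
$$\Gamma=\langle a_1,b_1,\ldots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle,
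\qquad[a,b]=aba^{-1}b^{-1}.$$
Let $H_i=\langle a_i,b_i\rangle$ and $c_i=a_ib_i$. The sets
$$\mathcal X=\{a_1,b_1\}\quad\text{and}\quad\mathcal Y=\{c_2a_2c_2^{-1},\,c_2b_2c_2^{-1}\}$$
generate $H_1$ and $H_2$ respectively. Put
$$t=c_2a_3,\qquad w=tc_1,\qquad z=tb_3t^{-1}.$$
The element $z$ is simple non-separating, since $b_3$ is.

\begin{lemma}\label{family}
If $x\in\mathcal X$, $y\in\mathcal Y$ and $p,q,n\in\Z$, then $wx^py^qz^n$ is simple
non-separating.
\end{lemma}

\begin{proof}
We begin with $a_1a_2a_3$. The three simple loops $a_1,a_2,a_3$ meet only at the basepoint,
and the corners of the polygon show that their ends occur there in the cyclic order
$$a_1^{\rm out},\ a_1^{\rm in},\ a_2^{\rm out},\ a_2^{\rm in},\ a_3^{\rm out},\ a_3^{\rm in}.$$
Each of the three passages of $a_1a_2a_3$ through the basepoint joins two consecutive ends in
this list, so the passages can be pushed apart. The resulting curve is simple, and it is
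non-separating because its homology class is non-zero.

The substitutions
$$P_i:b_i\mapsto b_ia_i\qquad\text{and}\qquad Q_i:a_i\mapsto a_ib_i,$$
each fixing all other generators, preserve $[a_i,b_i]$ and define automorphisms of $\Gamma$.
They are induced by Dehn twists, so they preserve the set of simple non-separating elements.
(So does every automorphism, by the Dehn--Nielsen--Baer theorem \cite[Theorem 8.1]{FM}.) Now
$$P_i^pQ_i(a_i)=c_ia_i^p,\qquad Q_i^{p+1}(a_i)=c_ib_i^p,\qquad Q_3^n(a_3)=a_3b_3^n.$$
Write $y=c_2\eta c_2^{-1}$ with $\eta\in\{a_2,b_2\}$. Applying these automorphisms to
$a_1a_2a_3$, one handle at a time, we find that
$$(c_1x^p)(c_2\eta^q)(a_3b_3^n)=t^{-1}(wx^py^qz^n)\,t$$
is simple non-separating.
\end{proof}

\section{Simple length rigidity}\label{rigidity}

We first produce a conjugacy on two handles, and then pass to the whole group.

\begin{proposition}\label{two handles}
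Under the hypotheses of Theorem \ref{length}, $d=\hat d$, and the restrictions of $\rho$ and
$\sigma$ to $\langle H_1,H_2\rangle$ are conjugate in $\pgln$.
\end{proposition}

\begin{proof}
Let $x\in\mathcal X$ and $y\in\mathcal Y$, and let $W,X,Y,Z$ be the positive lifts of the images
of $w,x,y,z$ under $\rho$. Let $\lambda=\Lambda(Z)$. Choose a leading vector $v$ and a leading
covector $\phi$ of $\rho(z)$ with $\phi v=1$, and put $\psi=\phi W$. Notice that $v$ and $\psi$
do not depend on $x$ or $y$. We use hats for the corresponding objects for $\sigma$.

As $n\to+\infty$, $\lambda^{-n}Z^n$ converges to the rank one matrix $v\phi$. The spectral
radius is continuous, and for a matrix of rank one it is the absolute value of the trace. Hence
$$\lim_{n\to+\infty}\lambda^{-n}\Lambda(WX^pY^qZ^n)=\Lambda(WX^pY^qv\phi)=|\psi X^pY^qv|.$$
Since $z$ and $wx^py^qz^n$ are simple non-separating, by Lemma \ref{family}, the sequence on
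the left is the same for $\rho$ and for $\sigma$. Therefore
\begin{equation}\label{key}
|\psi X^pY^qv|=|\hat\psi\hat X^p\hat Y^q\hat v|\qquad\text{for all }p,q\in\Z.
\end{equation}

The covector $\psi$ is a leading covector of $\rho(w^{-1}zw)$. The elements $z$ and $w^{-1}zw$
are homologous to $b_3$, while $x$ and $y$ are each homologous to one of $a_1,b_1,a_2,b_2$. So
$x$ does not commute with $w^{-1}zw$, and $y$ does not commute with $z$. By Lemma \ref{cyclic},
$\psi$ is cyclic for $X$ and $v$ is cyclic for $Y$, and likewise for $\sigma$. Lemma
\ref{realization} now shows that $d=\hat d$, and provides $C_{x,y}\in\gln$ which satisfies
\eqref{C} and conjugates $\rho$ to $\sigma$ on $x$ and on $y$.

The first equation in \eqref{C} determines $C_{x,y}$ and does not involve $x$. The second
determines $C_{x,y}$ up to sign and does not involve $y$. So the four matrices $C_{x,y}$ agree
up to sign. Their common class in $\pgln$ conjugates $\rho$ to $\sigma$ on
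$\mathcal X\cup\mathcal Y$, which generates $\langle H_1,H_2\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Shifting the indices of the generators cyclically modulo $g$ amounts to rotating the polygon.
So, for $1\le i\le g-1$, Proposition \ref{two handles} gives $C_i\in\pgln$ which conjugates
$\rho$ to $\sigma$ on $\langle H_i,H_{i+1}\rangle$. For $i\le g-2$, both $C_i$ and $C_{i+1}$ do so
on the non-abelian group $H_{i+1}$, so they are equal by Corollary \ref{unique}. Thus $C_1$
conjugates $\rho$ to $\sigma$ on every $H_i$, and hence on $\Gamma$.
\end{proof}

\section{Traces and genus two}\label{complements}

The proof of Theorem \ref{length} is complete. In this section we adapt it to traces, and
show that the third handle is necessary.

\subsection{Simple traces}
In Section \ref{rigidity}, the hypothesis on lengths served only to establish \eqref{key}, for
the $4(g-1)$ choices of $x$, $y$ and the shift of indices. So it is enough to derive \eqref{key}
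from traces, for each such choice.

\begin{proof}[Proof of Theorem \ref{trace}]
Keep the notation of Proposition \ref{two handles}, and let
$$F(p,q,n)=\tr(WX^pY^qZ^n),\quad\text{so that}\quad
\lim_{n\to+\infty}\lambda^{-n}F(p,q,n)=\psi X^pY^qv.$$
Under the hypothesis of the first statement, $|F|=|\hat F|$ on $\Z^3$, by Lemma \ref{family}.
Since $\psi$ is cyclic for $X$, there is $p$ with $\psi X^pv\ne0$. Then $F(p,0,n)$ is asymptotic
to a non-zero multiple of $\lambda^n$, whereas $\hat F(p,0,n)=O(\hat\lambda^n)$. So
$\lambda\le\hat\lambda$, and by symmetry $\lambda=\hat\lambda$. Passing to the limit gives
\eqref{key}, which proves the first statement.

For the second, take the elements
$$wx^py^qz^n,\qquad 0\le p,q,n<2d,$$
for all $4(g-1)$ choices above. There are at most $32(g-1)d^3$ of them. Suppose that
$\rho,\sigma\in\Hn$ have the same absolute traces on these elements. For fixed $p,q,n$, the
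number $F(p,q,n)$ depends continuously on the point of $\Hn$. It never vanishes, because
$WX^pY^qZ^n$ is a positive lift up to sign. As $\Hn$ is connected, $F$ and $\hat F$ have the
same sign, so $F-\hat F$ vanishes on $\{0,\ldots,2d-1\}^3$. In each variable separately,
$F-\hat F$ is a linear combination of at most $2d$ geometric sequences. By the Vandermonde
determinant, such a combination is zero as soon as it vanishes at $2d$ consecutive integers.
Treating the variables in turn, we get $F=\hat F$ on $\Z^3$, and we conclude as before.
\end{proof}

\subsection{Genus two}
March\'e and Wolff \cite[Section 3]{MW} noticed that, in genus two, combining the hyperelliptic
involution with the contragredient preserves the traces of simple non-separating curves. We
check that this produces counterexamples inside the Hitchin component.

\begin{proposition}\label{genus two}
If $g=2$ and $d\ge3$, there is a Hitchin representation $\rho$ of dimension $d$ which is not
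conjugate to $\rho^*$, although $\rho(\gamma)$ and $\rho^*(\gamma)$ have the same eigenvalues for
every simple non-separating $\gamma$.
\end{proposition}

\begin{proof}
Regard $\Gamma$ as a subgroup of $\pslt$. By Haas and Susskind \cite{HS}, the hyperelliptic
involution maps every simple closed geodesic to itself, preserving its orientation if it
separates and reversing its orientation otherwise. A separating simple closed geodesic gives a
splitting $\Gamma=G_1*_{\langle c\rangle}G_2$ with $G_1$ and $G_2$ non-abelian, and we may assume
that $c$ is diagonal. The involution lifts to a translation $j$ along the axis of $c$, which
normalizes $\Gamma$, $G_1$ and $G_2$.

In the monomial basis, $\tau_d(c)$ and $\tau_d(j)$ are diagonal. Let
$D=\operatorname{diag}(2,1,\ldots,1)$, and define $\rho$ to be $\tau_d$ on $G_1$ and
$D\tau_dD^{-1}$ on $G_2$. Replacing $D$ by $D^s$, $0\le s\le1$, shows that $\rho$ is Hitchin.
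Since $D$ commutes with $\tau_d(j)$, the identity
$$\rho(j\gamma j^{-1})=\tau_d(j)\rho(\gamma)\tau_d(j)^{-1}$$
holds on $G_1$ and $G_2$, hence on $\Gamma$. If $\gamma$ is simple non-separating, then
$j\gamma j^{-1}$ is conjugate in $\Gamma$ to $\gamma^{-1}$. So $\rho(\gamma)$ has the same
eigenvalues as $\rho(\gamma^{-1})$, and hence as $\rho^*(\gamma)$.

The bilinear form preserved by $\tau_d$ has an invertible antidiagonal matrix $J$, and
$\tau_d^*=J\tau_dJ^{-1}$. Therefore $J$ conjugates $\rho$ to $\rho^*$ on $G_1$, while
$D^{-1}JD^{-1}$ does so on $G_2$. For $d\ge3$ these two matrices are not proportional. By
Corollary \ref{unique}, $\rho$ is not conjugate to $\rho^*$.
\end{proof}

\end{document}
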